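\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmGS}{Stability theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\Un}{U^{(n)}}
\newcommand{\Pn}{\Psi^{(n)}}
\newcommand{\An}{A^{(n)}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Abrikosov Vortex Lattices by Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sigal and Tzaneteas that the
Ginzburg-Landau equations have lattice solutions of large period,
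exponentially close to the $n$-vortex in each cell. The lattice is a sum of
translates of one configuration on the plane, found by a single contraction.
We cover every case established by the original argument, and all the other
cases of the original statement except for a discrete set of values
$\kappa>1/\sqrt2$ when $|n|\ge3$.
\end{abstract}

\section{Introduction}

\subsection{Ginzburg-Landau equations}

An equilibrium of a planar superconductor is a pair
$U=(\Psi,A):\R^2\to\C\times\R^2$ which solves
\begin{equation}\label{gle}
 F(U):=\big(-\Delta_A\Psi-\kappa^2(1-|\Psi|^2)\Psi,\ \
 \curl^2A-\Im(\bar\Psi\nabla_A\Psi)\big)=0 .
\end{equation}
Here $\kappa>0$, $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A\cdot\nabla_A$ and
$\curl^2=-\Delta+\nabla\Div$.

Abrikosov \cite{abr} found lattice solutions of \eqref{gle} near the second
critical field. Rigorous constructions in that regime include
\cite{odeh,bgt,ts}, and the limit $\kappa\to\infty$ is studied in \cite{as}.
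Weak fields at fixed $\kappa$, where the vortices are far apart, were treated
by Sigal and Tzaneteas \cite{st}. Their existence theorem, of which we know no
other proof, is the subject of this paper.

\subsection{Symmetries and equivariant solutions}

Equation \eqref{gle} is covariant under rigid motions and under the gauge
transformations $\Gamma_\eta U=(e^{i\eta}\Psi,A+\nabla\eta)$. For each integer
$n\ne0$ it has a solution, the \emph{$n$-vortex}, given in polar coordinates by
\begin{equation}\label{vort}
 \Un=(\Pn,\An)=\big(f(r)e^{in\theta},\ n\,a(r)\nabla\theta\big).
\end{equation}
It is smooth. The profiles $f,a$ increase from $0$ to $1$, and $1-f$, $1-a$
decay exponentially with all their derivatives (see \cite{bc,gs}).

Let $\cL\subset\R^2$ be a lattice. A pair is \emph{$\cL$-gauge-periodic} if its
translates by $\cL$ are gauge equivalent to it. We write $R$ for the length of
a shortest nonzero vector of $\cL$, and $\Om$ for the Voronoi cell of the
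origin. Thus $\Om=-\Om$ is convex and
\begin{equation}\label{vor}
 |x-\lam|\ge\max(|x|,|\lam|/2)\qquad(x\in\Om,\ \lam\in\cL).
\end{equation}

\subsection{Parity and zero modes}

We call a pair \emph{symmetric} if $\Psi(-x)=(-1)^n\Psi(x)$ and $A(-x)=-A(x)$.
For odd $n$ these are the odd pairs of \cite{st}. The $n$-vortex is symmetric.

Let $L$ be the gauge-fixed Hessian at the vortex. It is the self-adjoint
operator on the real space $L^2(\R^2;\C\times\R^2)$, with domain $H^2$, whose
form at $w=(\xi,\alpha)$ is
\begin{equation}\label{L}
 \langle w,Lw\rangle=\langle w,F'(\Un)w\rangle
 +\|\Div\alpha-\Im(\overline{\Pn}\xi)\|^2 .
\end{equation}
Explicitly \cite[\S3]{gs}, $L=\operatorname{diag}(-\Delta_{\An},-\Delta)+W(x)$,
where
\begin{equation}\label{W}
\begin{split}
 w\cdot Ww={}&\kappa^2(f^2-1)|\xi|^2+2\kappa^2(\Re\overline{\Pn}\xi)^2
 +(\Im\overline{\Pn}\xi)^2\\
 &+f^2|\alpha|^2+4\alpha\cdot\Im\big(\xi\,\overline{\nabla_{\An}\Pn}\big).
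\end{split}
\end{equation}
Hence $W\ge\min(1,2\kappa^2)-o(1)$ at infinity, and $0$ lies below the
essential spectrum of $L$. Translations give the zero modes
$T_j=((\nabla_{\An})_j\Pn,\ \partial_j\An-\nabla\An_j)$, $j=1,2$. They have the
opposite parity to $\Un$, so they are orthogonal to all symmetric pairs. Put
\[
 S_n:=\{\kappa>0:\ L\text{ has a nonzero symmetric zero mode}\}.
\]
Like \cite{st}, we use the following result on a single vortex.

\begin{thmGS}[Gustafson and Sigal \cite{gs}]
If $|n|=1$ or $\kappa<1/\sqrt2$, then $L$ is bounded below by a positive
constant on $\{T_1,T_2\}^\perp$.
\end{thmGS}

So $S_{\pm1}=\emptyset$ and $S_n\subset[1/\sqrt2,\infty)$. Moreover Wang, Wei
and Ye \cite[Theorem 1.1]{wwy} show that $\ker L=\operatorname{span}(T_1,T_2)$
for $|n|=2$ and $\kappa>1/\sqrt2$. So $S_{\pm2}\subset\{1/\sqrt2\}$.

\subsection{Results: Existence of vortex lattice states}

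\begin{thm}\label{thm:main}
Let $n\ne0$ and $\kappa\notin S_n$. There are $R_0,c,C_k>0$ with the following
property. For every lattice $\cL$ with $R\ge R_0$, equation \eqref{gle} has a
smooth, symmetric, $\cL$-gauge-periodic solution $U^\cL$ with flux $2\pi n$ per
cell. For each $\lam\in\cL$, after a gauge transformation on $\Om+\lam$,
\begin{equation}\label{close}
 \|U^\cL-\Un(\cdot-\lam)\|_{H^k(\Om+\lam)}\le C_ke^{-cR}
 \qquad\text{for all }k .
\end{equation}
\end{thm}

The second result concerns the excluded values. It is not used in the proof of
the first.

\begin{thm}\label{thm:S}
\begin{enumerate}
\item[(a)] The set $S_n$ is locally finite in $(0,\infty)$. As $\kappa$
approaches $\kappa_*\in S_n$, one can take
$R_0=O(\log|\kappa-\kappa_*|^{-1})$.
\item[(b)] The conclusion of Theorem \ref{thm:main} also holds for
$\kappa\in S_n$, provided the vortex is an isolated solution of the gauge-fixed
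equation on the plane (an isolated zero of $\cF$ in $\Un+X$, in the notation of
Section \ref{sec:proof}).
\item[(c)] For all large odd $n$, the set $S_n$ meets the interval
$(1/\sqrt2,8)$.
\end{enumerate}
\end{thm}

\noindent\textbf{Discussion of the results.}

1) Theorem 1 of \cite{st} is stated for all $n\neq 0$ and all
$\kappa\ne1/\sqrt2$. \emph{We fall short of that statement in one respect.} We
do not cover a pair $(n,\kappa)$ for which $|n|\ge3$, $\kappa>1/\sqrt2$ lies in
the discrete set $S_n$, and the vortex is not isolated. We know of no such
pair, but we have not ruled them out.

2) The proof in \cite{st} does not cover these pairs either. Its invertibility
estimate (\S4.3 there) is deduced from the stability theorem, and so is
established only when $|n|=1$ or $\kappa<1/\sqrt2$. Theorem \ref{thm:main}
contains all these cases. For $\kappa\in S_n$ the one-vortex bound used there
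is false, since a zero mode of $L$ is a zero mode of $F'(\Un)$ orthogonal to
the gauge modes \cite[Lemma 2.1]{wwy}. Part (c) shows that this does happen
with $\kappa>1/\sqrt2$.

3) Our $R_0$ does not depend on the shape of the lattice. Near
$\kappa=1/\sqrt2$ it is at most logarithmic, where \cite{st} states
$R_0\sim(\kappa-1/\sqrt2)^{-1}$.

4) The gauge transformations in \eqref{close} are implicit in \cite{st}. They
are needed because $\An$ decays only like $1/r$. We do not discuss the second
result of \cite{st}, on the spectrum of fluctuations.

\medskip
The argument of \cite{st} takes place on the cell. It uses an approximate
solution, a self-adjoint complexified Hessian with gauge-periodic boundary
conditions, a coercivity estimate uniform in $R$, and a Lyapunov-Schmidt
reduction along the gauge modes. We need none of these. Away from the core, a
suitable gauge turns \eqref{gle} into a constant coefficient equation for a
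decaying function, whose lattice translates can be added. The lattice problem
then becomes an exponentially small perturbation of the one-vortex problem, in
a space which does not depend on $\cL$. The only operator we invert is $L$.

Several ingredients are borrowed. The use of parity, and of gauge invariance to
dispose of the last equation, follows \cite{st}. The gauge-fixing term is a
nonlinear form of the one in \cite{stu,gs}, known in physics as the 't~Hooft
gauge. Lemma \ref{lem:L} is Agmon's estimate \cite{ag}. Adding translates of a
localized solution is a familiar device in multi-bump problems \cite{an}; see
\cite{cln} for another passage from localized to periodic patterns.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Two estimates used in this section are proved in Section \ref{sec:key}. We
assume $R\ge8$. Constants $C$ do not depend on $\cL$.

\subsection{Gauge fixing}

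Fix a smooth radial function $\zeta$, equal to $0$ for $|x|\le1$ and to $1$ for
$|x|\ge2$. Define
\begin{gather*}
 g(U):=\Div A-(1-\zeta)\Im(\overline{\Pn}\Psi)
 -\tfrac12\zeta\Im(e^{-2in\theta}\Psi^2),\\
 \cF(U):=F(U)-\big(i\,g(U)\Psi,\ \nabla g(U)\big).
\end{gather*}
Write $J(\xi,\alpha):=(e^{in\theta}\xi,\alpha)$. The \emph{tail} of $U$ is the
pair $t$ determined, for $x\neq0$, by
\[
 U=\Gamma_{n\theta}\big((1,0)+t\big)=(e^{in\theta},n\nabla\theta)+Jt .
\]
The map $\cF$ preserves symmetry and has three further properties.
\begin{enumerate}
\item[(i)] $\cF(U)+\Delta U$ is a cubic polynomial in the real components of
$U$ and $\nabla U$, affine in $\nabla U$. Its coefficients are smooth, and
bounded with all their derivatives.
\item[(ii)] $\cF(\Un)=0$ and $\cF'(\Un)=L$. Indeed, $g(\Un)=0$ and
$g'(\Un)w=\Div\alpha-\Im(\overline{\Pn}\xi)$; compare \eqref{L}.
\item[(iii)] For $|x|\ge2$ we have $\cF(U)=JP(t)$, where $P$ is an operator of
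the form (i) with \emph{constant} coefficients and $P(0)=0$. Indeed, $F$ is
gauge covariant, and in this region $g(U)=\Div Q-\frac12\Im\psi^2$ with
$(\psi,Q)=(1,0)+t$.
\end{enumerate}

\subsection{Spaces}

For $\mu>0$ let $X$ and $Y$ be the spaces of symmetric pairs on $\R^2$ with
finite norms
\[
 \|w\|_X=\sum_{j\le2}\|e^{\mu|x|}\nabla^jw\|_{L^2},\qquad
 \|w\|_Y=\|e^{\mu|x|}w\|_{L^2}.
\]
By Sobolev's inequality $|w(x)|\le Ce^{-\mu|x|}\|w\|_X$. We fix $\mu$ smaller
than the decay rate of the vortex, and such that $2\mu^2<\min(1,2\kappa^2)$.
For $\|w\|_X\le1$, the tail $t$ of $U=\Un+w$ then satisfies
\begin{equation}\label{tail}
 \|e^{\mu|x|}t\|_{L^\infty(|x|\ge1)}
 +\sum_{j\le2}\|e^{\mu|x|}\nabla^jt\|_{L^2(|x|\ge1)}\le C .
\end{equation}
Put $\delta:=e^{-\mu R/8}$. A disc of radius $\rho\ge1$ contains at most
$C\rho^2$ lattice points, so
\begin{equation}\label{sum}
 \sum_{\lam\in\cL\setminus0}|\lam|^4e^{-\mu|\lam|/2}\le C\delta^2 .
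\end{equation}

\subsection{Reduction to an equation on the plane}

Let $U=\Un+w$ and $t$ be as above, and let $t_\lam:=t(\cdot-\lam)$. On the open
$1$-neighbourhood $\Om'$ of $\Om$, add to $U$ the tails coming from the other
sites:
\begin{equation}\label{hat}
 \hat U:=U+\zeta J\sum_{\lam\ne0}t_\lam .
\end{equation}
By \eqref{vor}, \eqref{tail} and \eqref{sum},
\begin{equation}\label{hatest}
 \|\hat U-\Un\|_{H^2(\Om')}\le C(\|w\|_X+\delta^2).
\end{equation}
For $|x|\ge2$ the tail of $\hat U$ is the periodic function
$\tau:=\sum_{\lam\in\cL}t_\lam$. Define the \emph{interaction}
\[
 I(w):=\mathbf 1_\Om\Big[\cF(\hat U)-\cF(U)-J\sum_{\lam\ne0}P(t_\lam)\Big].
\]
It is symmetric, because $\cL=-\cL$ and $\Om=-\Om$. The equation we shall solve
is
\begin{equation}\label{eq}
 \cF(\Un+w)+I(w)=0\quad\text{on }\R^2 .
\end{equation}

We claim that \eqref{eq} implies $\cF(\hat U)=0$ on $\Om'$. Outside $\Om$ it
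says that $P(t)=0$. Hence $P(t_\lam)=0$ in $\Om$ for every $\lam\ne0$, and so
inside $\Om$ it says that $\cF(\hat U)=0$. Finally, $\tau$ is periodic and
locally $H^2$ at distance more than $2$ from $\cL$. Therefore $P(\tau)=0$ on
that whole set, which contains $\Om'\setminus\Om$.

\subsection{The contraction}

By (ii), $\cF(\Un+w)=Lw+N(w)$, where $N$ collects the quadratic and cubic
terms. By (i) and $X\subset L^\infty$, for $w,w'$ in the unit ball of $X$,
\begin{equation}\label{estN}
 \|N(w)-N(w')\|_Y\le C(\|w\|_X+\|w'\|_X)\|w-w'\|_X .
\end{equation}
Since $\kappa\notin S_n$, the operator $L$ is invertible on symmetric $L^2$
pairs. Let $M-1$ be the norm of its inverse there. Lemmas \ref{lem:L} and
\ref{lem:I} below give
\begin{gather}
 \|L^{-1}\|_{Y\to X}\le CM,\label{estL}\\
 \|I(w)\|_Y\le C\delta^2,\qquad
 \|I(w)-I(w')\|_Y\le C\delta^2\|w-w'\|_X .\label{estI}
\end{gather}
On the ball $\|w\|_X\le\delta$, the map $w\mapsto-L^{-1}(N(w)+I(w))$ is
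therefore bounded by $CM\delta^2$ and has Lipschitz constant at most
$CM\delta$. It is a contraction of this ball once $CM\delta\le\frac12$, that
is, for
\begin{equation}\label{R0}
 R\ge R_0:=\max\big(8,\ 8\mu^{-1}\log(2CM)\big).
\end{equation}
Its fixed point solves \eqref{eq}.

\subsection{The lattice solution}\label{sec:lattice}

\emph{Regularity.} Both $\hat U$ and $\Un$ solve $\cF=0$ on $\Om'$, and their
difference $d$ is $O(\delta)$ in $H^2(\Om')$ by \eqref{hatest}. Let $k\ge2$.
Since $H^k\cdot H^{k-1}\subset H^{k-1}$, property (i) gives
$\|\Delta d\|_{H^{k-1}}\le C_k\|d\|_{H^k}$ on any disc where $\|d\|_{H^k}$ is
bounded. We iterate the interior estimate for $\Delta$ on discs of radius at
most $1$ and sum the squares over a covering of bounded overlap. This shows
that $\hat U$ is smooth and
\begin{equation}\label{Hk}
 \|\hat U-\Un\|_{H^k(\Om)}\le C_k\delta\qquad\text{for all }k.
\end{equation}

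\emph{Removal of the gauge-fixing term.} Every smooth pair satisfies the
identity
\[
 \Div F_2(U)=\Im\big(\bar\Psi F_1(U)\big),\qquad F=(F_1,F_2),
\]
both sides being $-\Im(\bar\Psi\Delta_A\Psi)$. With $g=g(\hat U)$ we have
$F(\hat U)=(ig\hat\Psi,\nabla g)$, and so $\Delta g=|\hat\Psi|^2g$. Near
$\partial\Om$ the function $g$ is a constant coefficient expression in $\tau$,
hence periodic. Multiplying by $g$ and integrating gives
\[
 \int_\Om|\nabla g|^2+|\hat\Psi|^2g^2=0 .
\]
Thus $F(\hat U)=0$ on $\Om$.

\emph{A global gauge.} Extend the tail of $\hat U$ periodically from $\Om$, and
call the result $\hat t$. It is smooth off $\cL$, since it equals $\tau$ near
the cell boundaries. Identify $\R^2$ with $\C$ and let $\sigma$ be the
Weierstrass function of $\cL$. It is odd and entire, and its zeros are simple
and are exactly the points of $\cL$. Set
\[
 U^\cL:=\Gamma_{n\arg\sigma}\big((1,0)+\hat t\,\big).
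\]
On $\Om'+\lam$ this is the transform of $\hat U(\cdot-\lam)$ by the smooth
gauge function $n\arg(\sigma(z)/(z-\lam))$. So $U^\cL$ is a smooth solution of
\eqref{gle}, and \eqref{Hk} gives \eqref{close}. It is gauge-periodic because
$\sigma(z+\lam)/\sigma(z)$ is entire and has no zeros. It is symmetric because
$\sigma$ is odd. Its flux through $\Om$ is
$n\oint_{\partial\Om}\nabla\arg\sigma=2\pi n$. \qed

\medskip
The cell used in \cite{st} is a centred parallelogram of fixed shape. On it
$|x-\lam|\ge\epsilon|\lam|$, with $\epsilon>0$ depending on the shape. For
large $R$, formula \eqref{hat} therefore describes the same solution on a
neighbourhood of that cell, and \eqref{hatest} and \eqref{Hk} hold there with a
smaller exponent.

\section{Key properties}\label{sec:key}

\subsection{Weighted estimate for $L$}

\begin{lem}\label{lem:L}
If $w\in H^2$ is symmetric and $Lw\in Y$, then
$\|w\|_X\le C(\|Lw\|_Y+\|w\|_{L^2})$. In particular \eqref{estL} holds.
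\end{lem}

\begin{proof}
Let $\varphi=\mu\min(|x|,\ell)$ and $v=e^\varphi w$. Since $W\ge2\mu^2$ outside
a fixed disc,
\[
 \langle v,e^\varphi Lw\rangle
 =\langle v,Lv\rangle-\big\||\nabla\varphi|v\big\|^2
 \ge\mu^2\|v\|^2-C\|w\|^2 .
\]
Hence $\|v\|\le C(\|Lw\|_Y+\|w\|)$. Letting $\ell\to\infty$ bounds $\|w\|_Y$.
The weight is comparable to a constant on each unit disc, so interior elliptic
estimates give $\|w\|_X\le C(\|Lw\|_Y+\|w\|_Y)$.
\end{proof}

\subsection{Interaction estimate}

\begin{lem}\label{lem:I}
The estimates \eqref{estI} hold on the unit ball of $X$.
\end{lem}

\begin{proof}
On the disc $D=\{|x|\le2\}$ the weight is bounded. There $\cF$ and $P$ are
polynomial maps from $H^2$ to $L^2$, and every term of $I(w)$ contains some
$t_\lam$ with $\lam\ne0$. So
\[
 \|I(w)\|_{L^2(D)}\le C\sum_{\lam\ne0}\|t_\lam\|_{H^2(D)}\le C\delta^2 .
\]
On $\Om\setminus D$, property (iii) gives
\[
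 J^{-1}I(w)=P\Big(\sum_{\lam\in\cL}t_\lam\Big)-\sum_{\lam\in\cL}P(t_\lam).
\]
The linear terms cancel, as do the products whose factors all have the same
index. Each remaining product has two or three factors, at most one of which
carries a first derivative, and it has a longest index $\lam\ne0$. We estimate
one factor (the differentiated one, if any) in $L^2$ and the others in
$L^\infty$, using \eqref{tail}. By \eqref{vor}, the factor with index $\lam$
gains $e^{-\mu|\lam|/2}$, while another factor absorbs the weight $e^{\mu|x|}$.
So the product has weighted norm at most $Ce^{-\mu|\lam|/2}$. At most
$C|\lam|^4$ products have longest index $\lam$, and \eqref{sum} gives the first
estimate.

For the second estimate, change one factor at a time. The difference of the
tails is $J^{-1}(w-w')$, which satisfies \eqref{tail} with $C\|w-w'\|_X$ on the
right.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

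\section{Proof of Theorem \ref{thm:S}}

By the symmetry $(\Psi,A)\mapsto(\bar\Psi,-A)$ we may take $n>0$. Let $O_\beta$
be the rotation through the angle $\beta$. The circle action
\[
 (\xi,\alpha)\mapsto
 \big(e^{-in\beta}\xi\circ O_\beta,\ O_{-\beta}\,\alpha\circ O_\beta\big)
\]
fixes $\Un$ and commutes with $\cF$ and $L$. Let $\cH_m$, $m\ge0$, be the
subspace of $L^2$ on which it has frequencies $\pm m$. The symmetric pairs are
those with only even frequencies. We quote four facts about a single vortex,
writing $b=n(1-a)/r$.
\begin{enumerate}
\item[(V1)] For every $\kappa$, there is only one solution of the form
\eqref{vort} with real $f,a$ tending to $0$ at the origin and to $1$ at
infinity \cite[Theorem A]{mur}.
\item[(V2)] For every $\kappa$, $L$ is positive definite on $\cH_0$
\cite[Proposition 7]{gs}; see also \cite{mur}.
\item[(V3)] For $\kappa=1/\sqrt2$, $L\ge0$ and
$\ker L\subset\cH_1\oplus\dots\oplus\cH_n$ (\cite{stu}, \cite[\S6]{gs}).
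\item[(V4)] For $\kappa>1/\sqrt2$, $0<f'<bf$ \cite[Proposition 1]{gs}.
\end{enumerate}

\subsection{Discreteness}

The vortex depends analytically on $\kappa$ \cite{mur}. We recall the argument,
to have this in our norm. Fix $\kappa_0$, with its vortex and its spaces. Let
$X_0\subset X$ and $Y_0\subset Y$ consist of the pairs
$(u(r)e^{in\theta},v(r)\nabla\theta)$ with $u,v$ real. On $\Un+X_0$ we have
$g=0$, and $F$ is a polynomial map of $(\kappa,w)$ into $Y_0$. Its derivative
$L:X_0\to Y_0$ is invertible by (V2) and Lemma \ref{lem:L}. The analytic
implicit function theorem gives a branch of solutions in $\Un+X_0$, and by (V1)
these are the vortices for $\kappa$ near $\kappa_0$.

Together with elliptic regularity, this shows that $\mu$ and $C$ in \eqref{R0}
can be chosen locally uniformly in $\kappa$. It also shows that $L:H^2\to L^2$,
restricted to symmetric pairs, is an analytic family of Fredholm operators of
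index $0$. This family is invertible for $\kappa<1/\sqrt2$. By the analytic
Fredholm theorem, $S_n$ is locally finite and $M=O(|\kappa-\kappa_*|^{-p})$ for
some $p$ near each $\kappa_*\in S_n$. Now \eqref{R0} gives (a). \qed

\subsection{Isolated vortices}

Let $K$ be the finite-dimensional space of symmetric zero modes, and $\Pi$ the
orthogonal projection onto it. By Lemma \ref{lem:L}, $K\subset X$ and
$G:=L^{-1}(1-\Pi)$ is bounded from $Y$ to $X$. For small $z\in K$ and large
$R$, the estimates \eqref{estN} and \eqref{estI} show that
\[
 w=z-G\big(N(w)+I(w)\big)
\]
has a unique small solution $w(z)$. It is continuous in $z$, and
$\|w(z)\|_X\le C(|z|+\delta^2)$. It solves \eqref{eq} exactly when
$\phi_\cL(z):=\Pi(N+I)(w(z))$ vanishes.

Let $\phi$ be the map obtained in the same way with $I=0$. It is real analytic,
and $|\phi_\cL-\phi|\le C\delta^2$. By hypothesis $0$ is an isolated zero of
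$\phi$, so {\L}ojasiewicz's inequality \cite{loj} gives
$|\phi(z)|\ge c|z|^p$ near $0$, for some $p\ge1$. Further, $\phi$ commutes with
the circle action, which by (V2) fixes no nonzero vector of $K$. Such a map has
Brouwer degree $1$ on small balls about $0$ (see \cite{imv}). Hence $\phi_\cL$
has a zero with $|z|\le C\delta^{2/p}$. This gives an exponentially small
solution of \eqref{eq}, and Subsection \ref{sec:lattice} applies to it. This
proves (b). \qed

\subsection{Degenerate vortices}

Let $n$ be large and odd, so that $\cH_{n+1}$ consists of symmetric pairs. The
bottom of the spectrum of $L$ on $\cH_{n+1}$ is continuous in $\kappa$, and by
(V3) it is positive at $\kappa=1/\sqrt2$. It suffices to show that it is
negative at $\kappa=8$. It then vanishes in between, and is an eigenvalue
there.

Let $B=\curl\An=na'/r>0$. The profile equations are
\[
 \Delta f=\big(b^2-\kappa^2(1-f^2)\big)f,\qquad B'=-f^2b,\qquad b'=-b/r-B .
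\]
They show that $h:=f'^2-b^2f^2+B^2-\frac12\kappa^2(1-f^2)^2$ satisfies
$h'=2(b^2f^2-f'^2)/r$, which is positive by (V4). Since $h(\infty)=0$, we get
$B(0)^2-\kappa^2/2=h(0)<0$. As $B$ decreases, $|\An|\le\kappa r/\sqrt8\le3r$.

For $r\le2$ and large $n$ it follows that
$r^2(b^2-\kappa^2)\ge(n-12)^2-256\ge n^2/4$. The maximum principle then gives
$f\le(r/2)^{n/2}$, so $f^2\le2^{-n}$ on the unit disc.

Take $w=(\xi,0)$ with $\xi=(1-r^2)_+\,re^{-i\theta}$. Then $w\in\cH_{n+1}$, and
direct integration gives $\|\nabla\xi\|=4\|\xi\|$. Hence
$\|\nabla_{\An}\xi\|\le7\|\xi\|$, and by \eqref{W}
\[
 \langle w,Lw\rangle\le\big(49-64+193\cdot2^{-n}\big)\|\xi\|^2<0 .
\]
This proves (c). \qed

\end{document}
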